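\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=2pt}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bx}{\mathbf x}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\wt}{\operatorname{wt}}

\title{Critical Exponents of Self-Avoiding Walks on\\ High-Dimensional Sierpi\'nski Gaskets}
\author{Claude}
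\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the self-avoiding walk on the $d$-dimensional Sierpi\'nski gasket graph for $d=3$, for $d=4$, and for all sufficiently large $d$. We prove that the critical renormalization orbit converges exponentially fast to a fixed point. We deduce that the number of $n$-step walks from the root is of order $\mu^nn^{\gamma-1}$ and that their end-to-end distance is of order $n^\nu$, with no logarithmic loss. Critical crossings converge to a random simple curve of Hausdorff dimension $1/\nu$. As $d\to\infty$, we have $\gamma\to2$ and $\nu=2\log2/(\log d+\log\log d+o(1))$. The existence of $\nu$ was previously known only for $d\le3$, and for a restricted model when $d=4$.
\end{abstract}

\tableofcontents

\section{Introduction}

The number $c_n$ of $n$-step self-avoiding walks from a vertex is expected to be of order $\mu^nn^{\gamma-1}$, and a uniformly chosen walk is expected to end at distance of order $n^\nu$; see Madras and Slade~\cite{MS}. The connective constant $\mu$ depends on local details of the graph, whereas the exponents $\gamma$ and $\nu$ describe its large-scale geometry. On $\mathbb Z^d$ with $d\ge5$, Hara and Slade proved that they take the random walk values~\cite{HS}. Finitely ramified fractals are among the few settings in which other values can be computed, as Dhar observed~\cite{Dhar}. There the partition functions obey an exact polynomial recursion, and the exponents can be read off at a fixed point, provided that the critical orbit converges to it.

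On the planar Sierpi\'nski gasket, this convergence was proved by Hattori, Hattori and Kusuoka~\cite{HHK90}. It led to a continuum limit~\cite{HH} and to the existence of $\nu$~\cite{HK}. The three-dimensional gasket was treated in~\cite{HHK93}. Hattori and Tsuda~\cite{HT} then formulated the problem for the $d$-dimensional gasket. They showed that $\nu$ exists if the critical orbit converges to a suitable fixed point, and verified their hypotheses for a restricted class of walks when $d=4$. These proofs use the coefficients of the recursion. The number of variables grows with $d$, and no general formula for the coefficients is available. Hattori~\cite{H07} therefore asked for arguments based on structural properties, and obtained uniqueness of the fixed point for a class of two-variable maps. Recently Qiu and Wang~\cite{QW} proved that $\mu$ exists on nested fractal graphs. They also bounded $c_n/\mu^n$ between two powers of $n$ whenever the critical orbit is bounded.

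Our first result establishes the convergence of the critical orbit, for the unrestricted walk, in all but finitely many dimensions. In large dimensions the proof uses no enumeration. Its starting point is that the two-strand partition function is, after normalization, the probability that two independent crossings avoid each other. We bound this probability by the extinction probability of a branching process. A comparison with simple paths in the complete graph then shows that the recursion contracts on the critical orbit. The other results use this convergence to determine the walk counts, the displacement and the scaling limit.

We now fix notation. Let $d\ge3$, $N=d+1$ and $K=\lfloor N/2\rfloor$. Let $q_1=O,q_2,\dots,q_N$ be the vertices of a regular simplex in $\R^d$ with unit edges, where $O$ is the origin. Let $F_0$ be the complete graph on these points, and put
\[
 F_{m+1}=\bigcup_{i=1}^N(F_m+2^mq_i),\qquad F_\infty=\bigcup_{m\ge0}F_m .
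\]
The point $2^mq_i$ is \emph{corner $i$} of $F_m$. The translates of $F_m$ produced by this construction are the \emph{$m$-cells}. The Sierpi\'nski gasket is the closure of $\bigcup_m2^{-m}F_m$. Let $c_n$ be the number of $n$-step self-avoiding walks in $F_\infty$ from $O$, let $\PP_n$ be the uniform law on them, and let $\mu=\lim c_n^{1/n}$.

Following~\cite{QW}, a \emph{boundary forest} in $F_m$ is a nonempty union $\Gamma$ of vertex-disjoint paths, each joining two distinct corners. Cutting these paths at the corners gives the \emph{strands} of $\Gamma$. The \emph{state} of $\Gamma$ is the graph on $\{1,\dots,N\}$ which has an edge $\{i,j\}$ for each strand from corner $i$ to corner $j$. With $|\Gamma|$ denoting the number of edges, set
\[
 Z_m^\sigma(\beta)=\sum_{\Gamma\text{ has state }\sigma}e^{-\beta|\Gamma|},
 \qquad \bZ_m(\beta)=(Z_m^\sigma(\beta))_\sigma .
\]
Let $\cB$ be the set of $\beta\ge0$ for which $\bZ_m(\beta)$ is bounded in $m$, and let $\bc=\inf\cB$. Then $\mu=e^{\bc}$ by \cite[Theorem~2(i)]{QW}. If $\sigma$ is a matching with $k$ edges, then by symmetry $Z^\sigma_m$ depends only on $k$. We denote it by $x_{k,m}$, and write $\bx_m=(x_{1,m},\dots,x_{K,m})$.

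A \emph{trail} is a walk in the complete graph on $\{1,\dots,N\}$ which repeats no edge. For $1\le k\le K$, let $\cT_k$ be the set of $k$-tuples of edge-disjoint trails, the $i$-th of which goes from $2i-1$ to $2i$. For $\omega\in\cT_k$, let $v_c(\omega)$ be the total number of visits to the vertex $c$, including initial and final visits. Counting the edges at $c$ shows that $v_c(\omega)\le K$. With the convention $x_0=1$, define $R:(0,\infty)^K\to(0,\infty)^K$ by
\begin{equation}\label{eq:R}
 R_k(x)=\sum_{\omega\in\cT_k}\wt_x(\omega),\qquad \wt_x(\omega)=\prod_{c=1}^Nx_{v_c(\omega)} .
\end{equation}
This is the part of the renormalization map which involves only matchings. Put
\[
 \Xi=\{x\in(0,\infty)^K:\ x_{k+l}\le x_kx_l\text{ whenever }k+l\le K\}.
\]

\begin{theorem}\label{thm:orbit}
There is $d_0$ such that the following hold if $d\in\{3,4\}$ or $d\ge d_0$.
\begin{enumerate}
\item The map $R$ has exactly one fixed point $x_*$ in $\Xi$. The matrix $DR(x_*)$ is primitive, and its Perron--Frobenius eigenvalue $\lambda$ is larger than $2$.
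\item The orbit $\bZ_m(\bc)$ converges exponentially fast. The limit of $\bx_m(\bc)$ is $x_*$, and all other coordinates tend to zero.
\end{enumerate}
\end{theorem}

A second eigenvalue $\alpha>1$, which governs walks with a free end, is defined in Proposition~\ref{prop:marked}. Put
\[
 \nu=\frac{\log2}{\log\lambda},\qquad \gamma=\frac{\log\alpha}{\log\lambda}.
\]
We write $f\asymp g$ if $f/g$ lies between two positive constants which do not depend on $n$ or $m$.

\begin{theorem}\label{thm:exponents}
Let $d$ be as in Theorem~\ref{thm:orbit}. For every $s>0$,
\[
 c_n\asymp\mu^nn^{\gamma-1},\qquad \E_n|w(n)|^s\asymp n^{s\nu}\qquad(n\ge1).
\]
Moreover, the laws of $n^{-\nu}|w(n)|$ under $\PP_n$ are tight in $(0,\infty)$.
\end{theorem}

Let $w_m$ be a self-avoiding walk in $F_m$ from $O$ to $2^mq_2$, chosen with probability proportional to $\mu^{-|w_m|}$. Interpolate it linearly, and put
\[
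 T_m=\lambda^{-m}|w_m|,\qquad X_m(t)=2^{-m}w_m\bigl(\lambda^m(t\wedge T_m)\bigr).
\]

\begin{theorem}\label{thm:limit}
Let $d$ be as in Theorem~\ref{thm:orbit}. Then $(X_m,T_m)$ converges in law in $C([0,\infty),\R^d)\times(0,\infty)$ to a pair $(X,T)$. Almost surely, $X$ is injective on $[0,T]$ and its range has Hausdorff dimension $1/\nu$.
\end{theorem}

Kumar and Singh~\cite{KS} studied the limit of large dimension non-rigorously on the closely related simplex lattices. Their method neglects all variables with more than one strand; see \cite[Section~4.2]{DS}. Our last result justifies this approximation at leading order.

\begin{theorem}\label{thm:large}
As $d\to\infty$, we have $\lambda\sim\sqrt{d\log d}$ and $\alpha\sim d$. Consequently,
\[
 \nu=\frac{2\log2}{\log d+\log\log d+o(1)},\qquad
 \gamma=\frac{2\log d+o(1)}{\log d+\log\log d+o(1)} .
\]
\end{theorem}

\begin{remark}
We do not compute $d_0$, and the dimensions $5\le d<d_0$ remain open. Section~2 is valid for every $d\ge3$. In particular, it verifies in every dimension the hypothesis of the polynomial bounds in \cite[Theorem~2(ii)]{QW}. For $d=3$, the convergence of the orbit, the existence of $\nu$ and the continuum limit are due to~\cite{HHK93}; we include this case for the sake of the two-sided bounds in Theorem~\ref{thm:exponents}. Our exponent $\gamma$ refers to walks from $O$, and differs from the exponent of the root-averaged counts in~\cite{DS}.
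\end{remark}

Section~2 reduces the critical orbit to the map $R$. Section~3, which contains the main new argument, proves Theorem~\ref{thm:orbit}. Sections~4 and~5 prove Theorems~\ref{thm:exponents} and~\ref{thm:limit}. The use there of Fourier inversion, reflections and branching processes goes back to \cite{HHK90,HH,HK,HHK93,HT}. Section~6 proves Theorem~\ref{thm:large}.

\section{The critical orbit}

In this section $d\ge3$ is arbitrary. Constants $c,C>0$ and $\kappa\in(0,1)$ may depend on $d$ and may change from line to line.

\subsection{Boundary states}

The \emph{children} of $F_{m+1}$ are the cells $\Delta_i=F_m+2^mq_i$. Corner $i$ of $\Delta_i$ is corner $i$ of $F_{m+1}$. For $i\ne j$, corner $j$ of $\Delta_i$ coincides with corner $i$ of $\Delta_j$, and this is the only common vertex of the two children. Restricting a boundary forest to the children gives the recursion of \cite[Proposition~4.3]{QW}:
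\begin{equation}\label{eq:Phi}
 \bZ_{m+1}=\Phi(\bZ_m),\qquad
 \Phi_\sigma(z)=\sum_{(\sigma_1,\dots,\sigma_N)}\ \prod_{i=1}^Nz_{\sigma_i},\qquad z_\varnothing=1 .
\end{equation}
The sum is over the tuples of states, possibly empty, which glue to a forest with state $\sigma$. We call them the \emph{refinements} of $\sigma$. Each has at least two nonempty entries.

Suppose that every nonempty $\sigma_i$ is a matching. Then $\sigma$ is a matching, and each of its paths changes child whenever it meets a common corner of two children. Listing the children in the order of traversal identifies these refinements with $\cT_k$. Hence their contribution to $x_{k,m+1}$ is $R_k(\bx_m)$.

If $\sigma$ and $\tau$ have no common edge and $\sigma\cup\tau$ is a state, then sorting the strands into two groups gives
\begin{equation}\label{eq:sub}
 Z_m^{\sigma\cup\tau}\le Z_m^\sigma Z_m^\tau .
\end{equation}
In particular, $\bx_m\in\Xi$. Write $x_m=x_{1,m}$, and let $y_m$ be the partition function of a state which is a path with two edges.

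The \emph{direct refinement} of $\sigma$ is the one in which $\sigma_i$ consists of the edges of $\sigma$ incident with $i$. Its weight is $x_m^{t_1}y_m^{t_2}$, where $t_r$ is the number of vertices of degree $r$ in $\sigma$. Since $Z_0^\sigma>0$, it follows that $Z_m^\sigma>0$ for all $m$ and $\sigma$.

The trails in $\cT_1$ which repeat no vertex have total weight $x_1^2S(x_1)$, where
\[
 S(u)=\sum_{j=0}^{N-2}(N-2)_j\,u^j,\qquad (a)_j=a(a-1)\cdots(a-j+1).
\]
Let $\xi\in(0,1)$ be the unique positive solution of $\xi S(\xi)=1$.

\begin{proposition}\label{prop:bounded}
We have $\bc\in\cB$. At $\beta=\bc$, we have $x_m\le\xi$ and $x_{k,m}\ge c$ for all $k$ and $m$.
\end{proposition}

\begin{proof}
Since $x_{m+1}\ge x_m^2S(x_m)$, the sequence $x_m$ tends to infinity once it exceeds $\xi$. Together with \eqref{eq:sub}, this gives $\cB=\{\beta\ge0:x_m(\beta)\le\xi\text{ for all }m\}$. This set is closed and does not contain $0$.

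By \eqref{eq:Phi} and \eqref{eq:sub}, there is $C_0\ge1$ such that $x_{m+1}\le C_0x_m^2$ whenever $x_m\le1$. So $\beta\in\cB$ if $x_m(\beta)<1/C_0$ for some $m$. This condition is open and holds for large $\beta$. Therefore $\bc=\min\cB>0$ and $x_m(\bc)\ge1/C_0$. Finally, the direct refinement gives $x_{k,m+1}\ge x_m^{2k}$.
\end{proof}

From now on, partition functions without an argument are evaluated at $\bc$. Let $P_m^\sigma$ be the law on boundary forests with state $\sigma$ that is proportional to $\mu^{-|\Gamma|}$. Under $P_{m+1}^\sigma$, conditionally on the refinement, the restrictions to the children are independent with laws $P_m^{\sigma_i}$.

\subsection{Reduction to matchings}

\begin{lemma}\label{lem:direct}
Under $P_{m+1}^\sigma$, the refinement is direct with probability at least $c$, uniformly in $m$ and $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, all partition functions are at most $1$, and those of non-matching states are at most $y_m$. If $i$ has degree two in $\sigma$, then $\sigma_i$ is not a matching, whatever the refinement. Hence $Z_{m+1}^\sigma\le Cy_m^{t_2}$, whereas the direct refinement has weight at least $cy_m^{t_2}$.
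\end{proof}

\begin{lemma}\label{lem:hit}
Let $q$ be a corner of $F_m$, and let $\Delta^j$ be the $j$-cell of $F_m$ containing $q$. Let $\eta$ be a fixed path in $F_m$ from $q$ which reaches another corner of $\Delta^J$. A strand from $q$ to a prescribed corner, sampled from the corresponding law $P_m^\sigma$, meets $\eta$ only at $q$ with probability at most $C\kappa^J$.
\end{lemma}

\begin{proof}
For each $j\le J$, the path $\eta$ visits a corner $r_j\ne q$ of $\Delta^j$. Let $\sigma^j$ be the state of the restriction of the random strand to $\Delta^j$. Then $\sigma^m,\sigma^{m-1},\dots,\sigma^0$ is a Markov chain, and $q$ has degree one in each of these states.

Fix $2\le j\le J$ and condition on $\sigma^j$. By Lemma~\ref{lem:direct}, with probability at least $c$ the state $\sigma^{j-1}$ is a single edge. Given this, each refinement corresponding to a trail with two or three vertices has probability at least $x_{j-2}^3\ge c$. One of these refinements makes $\sigma^{j-2}$ contain $r_{j-2}$, and then the strand meets $\eta$ there. Using $j=J,J-2,\dots$ gives the bound $(1-c^2)^{\lfloor J/2\rfloor}$.
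\end{proof}

Call $\Lambda$ an \emph{invariant set} if it is a nonempty compact subset of $\Xi$ and $R(\Lambda)=\Lambda$.

\begin{proposition}\label{prop:reduce}
If $\sigma$ is not a matching, then $Z_m^\sigma\le C\kappa^m$. Consequently,
\[
 \bx_{m+1}=R(\bx_m)+O(\kappa^m),
\]
and the set of limit points of $(\bx_m)$ is an invariant set.
\end{proposition}

\begin{proof}
A forest counted by $y_m$ consists of two strands which meet only at a common corner. Fix one of them and apply Lemma~\ref{lem:hit} with $J=m$ to the other. This gives $Z^\sigma_m\le y_m\le C\kappa^m$, and hence the recursion. By Proposition~\ref{prop:bounded}, the sequence $\bx_m$ stays in a compact subset of $\Xi$. Taking limits along the successors and the predecessors of a convergent subsequence proves the last assertion.
\end{proof}

\section{Convergence to the fixed point}

We first state a contraction criterion. We check it numerically for $N=4,5$, and by probabilistic estimates for large $N$.

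\subsection{A contraction criterion}

\begin{lemma}\label{lem:contract}
Let $F$ be a $C^1$ map from a neighborhood of a compact convex set $D\subset\R^K$ to $\R^K$. Suppose that on $D$ its Jacobian matrix $J$ satisfies, for $2\le k\le K$,
\begin{equation}\label{eq:crit}
\begin{aligned}
 J_{11}&\ge h_{11},& \sum_{j\ge2}(j-1)|J_{1j}|&\le h_{12},\\
 |J_{k1}|&\le(k-1)h_{21},& \sum_{j\ge2}(j-1)|J_{kj}|&\le(k-1)h_{22},
\end{aligned}
\end{equation}
where $h_{11}>1$ and $h:=h_{22}+h_{12}h_{21}/(h_{11}-1)<1$.
\begin{enumerate}
\item A nonempty set $\Lambda\subset D$ with $F(\Lambda)=\Lambda$ is a single point.
\item If $\operatorname{dist}(u_m,D)\to0$ and $u_{m+1}=F(u_m)+O(\kappa^m)$, then $u_m$ converges exponentially fast.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $|\delta|_*=\max_{k\ge2}|\delta_k|/(k-1)$. For $u,u'\in D$, let $\delta=u-u'$ and $\delta'=F(u)-F(u')$. Integration along the segment from $u'$ to $u$ gives
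\begin{equation}\label{eq:two}
 h_{11}|\delta_1|\le|\delta'_1|+h_{12}|\delta|_*,\qquad
 |\delta'|_*\le h_{21}|\delta_1|+h_{22}|\delta|_* .
\end{equation}
For (i), let $U$ and $V$ be the suprema of $|\delta_1|$ and $|\delta|_*$ over $u,u'\in\Lambda$. Then $(h_{11}-1)U\le h_{12}V$ and $V\le h_{21}U+h_{22}V\le hV$. Hence $U=V=0$.

For (ii), change the constants slightly so that the hypotheses hold on a convex neighborhood of $D$. Let $U_m$ and $V_m$ be the suprema of $|\delta_1|$ and $|\delta|_*$ over $\delta=u_{i+1}-u_i$ with $i\ge m$. For large $m$, \eqref{eq:two} gives
\[
 (h_{11}-1)U_m\le h_{12}V_m+C\kappa^m,\qquad V_{m+1}\le hV_m+C\kappa^m .
\]
Thus $U_m$ and $V_m$ decay exponentially.
\end{proof}

If $x$ has the largest first coordinate in an invariant set $\Lambda$, then $x_1\ge R_1(x)\ge x_1^2S(x_1)$. Therefore
\begin{equation}\label{eq:xi}
 x_1\le\xi\qquad\text{on }\Lambda .
\end{equation}

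\subsection{Dimensions three and four}

Here $K=2$, and we write $x=(u,v)$. The polynomials \eqref{eq:R} were computed in~\cite{HHK93,HT}, and both are listed in \cite[Section~1]{H07}. For $N=4$,
\[
 R_1=u^2+2u^3+2u^4+4u^3v+6u^2v^2,\qquad R_2=u^4+4u^3v+22v^4 .
\]
For $N=5$,
\begin{align*}
 R_1&=u^2+3u^3+6u^4+6u^5+12u^3v+30u^4v+18u^2v^2+78u^3v^2+96u^2v^3+132uv^4+132v^5,\\
 R_2&=u^4+2u^5+4u^3v+13u^4v+32u^3v^2+88u^2v^3+22v^4+220uv^4+186v^5 .
\end{align*}

\begin{proposition}\label{prop:small}
For $N=4,5$, every invariant set lies in the rectangle $D=[u_-,u_+]\times[0,v_+]$ given below, and $F=R$ satisfies the hypotheses of Lemma~\ref{lem:contract} on $D$.
\[
\begin{array}{c|ccc|cccc}
 N&u_-&u_+&v_+&h_{11}&h_{12}&h_{21}&h_{22}\\\hline
 4&0.4&0.441&0.06&2.2&0.49&0.49&0.37\\
 5&0.3&0.34&0.038&2.3&1.33&0.45&0.5
\end{array}
\]
\end{proposition}

\begin{proof}
Substitution gives the following bounds.
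\[
\begin{array}{c|cccc}
 N&u_+S(u_+)&R_2(u_+,v_+)&R_2(u_+,u_+^2)&R_1(u_-,u_-\sqrt{v_+})/u_-\\\hline
 4&>1.001&<0.0588&<0.137&<0.94\\
 5&>1.002&<0.0377&<0.1145&<0.95
\end{array}
\]
Let $\Lambda$ be invariant. By \eqref{eq:xi}, $u\le u_+$ on $\Lambda$. The maximum $\bar v$ of $v$ on $\Lambda$ thus satisfies $\bar v\le u_+^2$ and $\bar v\le R_2(u_+,\bar v)$. By the table and convexity, $R_2(u_+,v)<v$ on $[v_+,u_+^2]$. Hence $\bar v<v_+$, and so $v\le\min\{u^2,v_+\}\le u\sqrt{v_+}$ on $\Lambda$. The minimum $\underline u$ of $u$ on $\Lambda$ therefore satisfies $\underline u\le R_1(\underline u,\underline u\sqrt{v_+})$. Since $R_1(u,u\sqrt{v_+})/u$ is increasing, $\underline u>u_-$.

The partial derivatives of $R$ increase in both variables. Evaluating $\partial_uR_1$ at $(u_-,0)$ and the other three at $(u_+,v_+)$ gives \eqref{eq:crit}. The values of $h$ are below $0.58$ and $0.97$, respectively.
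\end{proof}

\subsection{Mutual avoidance in large dimensions}

In this subsection and the next, $N$ is large and all constants are absolute. The terms $o(1)$ refer to $N\to\infty$ and are uniform over all invariant sets $\Lambda$ and their points. Put
\[
 \ell=\sqrt{N\log N},
\]
and define $t=t(x)$ by $Nx_1=e^{t\ell/N}$. For $0\le t\le2$,
\begin{equation}\label{eq:gauss}
 (N-2)_j\,x_1^j=e^{t\ell j/N}\prod_{i=2}^{j+1}\Bigl(1-\frac iN\Bigr)\le N^{t^2/2}e^{-(j-t\ell)^2/(2N)} .
\end{equation}
For $j\le10\ell$, the two sides agree up to a factor $1+o(1)$, since $\ell^3/N^2\to0$. Hence
\begin{equation}\label{eq:S}
 S(x_1)=(1+o(1))\sqrt{2\pi N}\,N^{t^2/2}\qquad(1/2\le t\le2).
\end{equation}
It follows that $x_1=\xi$ corresponds to $t=1+o(1)$.

If $x\in\Xi$ and $x_1<1/N$, then counting all walks in the complete graph gives
\[
 R_1(x)\le\frac{x_1^2}{1-(N-1)x_1}<x_1 .
\]
This cannot happen at a point of $\Lambda$ with the smallest first coordinate. So on $\Lambda$,
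\begin{equation}\label{eq:window}
 x_1\in[1/N,\xi],\qquad R_1(x)\in[1/N,\xi],\qquad 0\le t\le1+o(1).
\end{equation}

Let $Q_k$ be the probability measure on $\cT_k$ proportional to $\wt_x$, and let $\langle\cdot\rangle_k$ be its expectation. For $\omega\in\cT_k$, let $n_j$ be the number of vertices visited exactly $j$ times, and put
\[
 p=\sum_{j\ge1}n_j,\qquad L=\sum_{j\ge1}jn_j,\qquad M=L-p .
\]
Thus $p$ counts the visited vertices, $L$ the visits, and $M$ the repeated visits.

\begin{lemma}\label{lem:single}
For every fixed $B>0$, we have $Q_1(n_1\le B\sqrt N)=o(1)$ on $\Lambda$.
\end{lemma}

\begin{proof}
We first bound the mean length. Extend $\wt_x$ to arbitrary trails by setting $x_v=0$ for $v>K$. Let $G(x)$ be the total weight of all trails from vertex $1$, including the trail with one visit. Deleting the last visit of a closed trail and using $x\in\Xi$, we find
\begin{equation}\label{eq:G}
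 G(x)\le x_1+(N-1)(1+x_1)R_1(x)\le1+o(1).
\end{equation}
Cutting a trail of $\cT_1$ at one of its $L-1$ edges gives $R_1(x)\langle L-1\rangle_1\le G(x)^2$. Hence $\langle L-1\rangle_1\le4N$, and $Q_1(L-2>TN)\le4/T$ for every fixed $T\ge1$.

A trail with $L=j+2$ is determined by its $j$ intermediate vertices, and its weight is at most $x_1^{j+2}$. Let $\pi_j$ be the uniform law on $\{1,\dots,N\}^j$. By \eqref{eq:window}, every set $\mathcal A$ of such trails satisfies
\begin{equation}\label{eq:iid}
 Q_1(\mathcal A)\le\frac2N\,e^{2\ell j/N}\pi_j(\mathcal A).
\end{equation}
In particular, $Q_1(L-2\le\ell/8)\le C\ell N^{-3/4}=o(1)$.

Now let $\ell/8<j\le TN$, and let $U$ be the number of symbols which occur exactly once in a sequence with law $\pi_j$. Its mean is $j(1-1/N)^{j-1}\ge je^{-2T}$. Changing one entry changes $U$ by at most $2$. The bounded differences inequality~\cite{McD} therefore bounds the probability of a downward deviation $s$ by $e^{-s^2/(2j)}$, so
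\[
 \pi_j\bigl(U\le\tfrac12je^{-2T}\bigr)\le\exp\bigl(-je^{-4T}/8\bigr).
\]
Since $\ell/N\to0$, the corresponding bounds \eqref{eq:iid} have sum $o(1)$. Also $n_1\ge U-2$. We conclude that $n_1\ge e^{-2T}\ell/16-2$ with probability at least $1-4/T-o(1)$. As $\ell/\sqrt N\to\infty$ and $T$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:avoid}
The quantity $\rho=\max_{x\in\Lambda}x_2/x_1^2$ is $o(1)$.
\end{proposition}

\begin{proof}
Fix $x\in\Lambda$. Let $\omega$ and $\omega'$ be independent trails, from $1$ to $2$ and from $3$ to $4$, each with law proportional to $\wt_x$. Writing $v_c$ and $v_c'$ for their visit counts, we have
\begin{equation}\label{eq:avoid}
 \frac{R_2(x)}{R_1(x)^2}
 =\E\Bigl[\mathbf 1_{\{\omega,\omega'\text{ are edge-disjoint}\}}\prod_c\frac{x_{v_c+v'_c}}{x_{v_c}x_{v'_c}}\Bigr].
\end{equation}
Every factor is at most $1$, and the trails share an edge with positive probability. So the left-hand side is less than $1$. Since $\Lambda=R(\Lambda)$ is compact, $\rho<1$.

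Let $I$ be the number of $c\in\{5,\dots,N\}$ with $v_c=v'_c=1$. Each such $c$ contributes a factor at most $\rho$ to \eqref{eq:avoid}. Given their sizes $s$ and $s'$, the sets of vertices in $\{5,\dots,N\}$ visited exactly once by $\omega$ and by $\omega'$ are independent and uniform. Hence $I$ is conditionally hypergeometric, with mean $ss'/(N-4)$ and variance at most its mean. Lemma~\ref{lem:single} and Chebyshev's inequality give $\varepsilon:=\sup_{x\in\Lambda}\PP(I\le1)=o(1)$.

Maximizing \eqref{eq:avoid} over $\Lambda$ now gives $\rho\le\varepsilon+(1-\varepsilon)\rho^2$, that is,
\[
 (1-\rho)\bigl(\varepsilon-(1-\varepsilon)\rho\bigr)\ge0 .
\]
Since $\rho<1$, we obtain $\rho\le\varepsilon/(1-\varepsilon)$.
\end{proof}

\subsection{Comparison with simple paths}

For $\theta>0$, define
\[
 D(\theta)=\{x\in(0,\infty)^K:\ 1/N\le x_1\le\xi,\ \ x_v\le\theta^{v-1}x_1^v\text{ for all }v\}.
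\]
This set is convex in the coordinates $\log x_v$. On $\Lambda$, submultiplicativity gives $x_v\le\rho^{\lfloor v/2\rfloor}x_1^v$. Hence
\begin{equation}\label{eq:sqrt}
 \Lambda\subset D(\sqrt\rho).
\end{equation}

The vertices $1,\dots,2k$ are the \emph{terminals} of $\omega\in\cT_k$. Read the $k$ trails in order. At each terminal, keep only the visit which is an endpoint of a trail. At every other vertex, keep only the first visit. The remaining visits form $k$ vertex-disjoint simple paths in the complete graph, which we call the \emph{skeleton} of $\omega$. It belongs to $\cT_k$ and has the same value of $p$.

\begin{lemma}\label{lem:skeleton}
Let $\theta\le1/64$ and $x\in D(\theta)$.
\begin{enumerate}
\item The total weight of the elements of $\cT_k$ with a given skeleton lies between $x_1^p$ and $x_1^pe^{4\theta p^2/N}$.
\item We have $\langle M\rangle_k\le11\,\theta\langle p^2\rangle_k/N$.
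\item The total weight of the elements of $\cT_k$ with $p=2k+j$ is at most
\[
 x_1^{2k}e^k\binom{j+k-1}{k-1}\exp\Bigl(\frac{t\ell j}N-\Bigl(\frac12-8\theta\Bigr)\frac{j^2}N\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A skeleton is its own skeleton and has weight $x_1^p$. Any $\omega$ with this skeleton is obtained by inserting a word in the $p$ visited vertices into each of its $p-k$ edges. Moreover, $\wt_x(\omega)\le x_1^p(\theta x_1)^M$. For $b\in\{1,e\}$, we have $b\theta x_1p\le2b\theta p/N\le1/2$. Summing over these $\omega$ gives
\[
 \sum_\omega\wt_x(\omega)b^M\le x_1^p(1-b\theta x_1p)^{-p}\le x_1^pe^{4b\theta p^2/N}.
\]
The case $b=1$ proves (i). The case $b=e$ bounds the conditional mean of $e^M$, given the skeleton, by $e^{11\theta p^2/N}$. Jensen's inequality gives (ii).

There are $\binom{j+k-1}{k-1}(N-2k)_j$ skeletons with $p=2k+j$. Part (iii) follows from (i) and the bounds
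\[
 (N-2k)_j\,x_1^j\le e^{t\ell j/N-j^2/(2N)},\qquad
 \frac{4\theta p^2}N\le\frac{4\theta(2j^2+8k^2)}N\le\frac{8\theta j^2}N+k. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:large}
Let $N$ be sufficiently large.
\begin{enumerate}
\item Every invariant set lies in $D(N^{-1/5})$.
\item For $x\in D(N^{-1/5})$ and $1\le k\le K$,
\[
 \langle n_1\rangle_k\le C\sqrt k\,\ell,\qquad
 \langle M\rangle_k\le CkN^{-1/5}\log N,\qquad
 \langle n_1\rangle_1\ge\tfrac12N^{2/5}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:avoid} and \eqref{eq:sqrt}, Lemma~\ref{lem:skeleton} applies on $\Lambda$ with $\theta=o(1)$. Take $k=2$ in part (iii), complete the square, and use $t\le1+o(1)$. This gives
\[
 R_2(x)\le Cx_1^4\,\ell\sqrt N\,N^{t^2/(2-32\theta)}\le N^{-5/2+o(1)} .
\]
Since $R_1(x)\ge1/N$ and $R(\Lambda)=\Lambda$, we get $\rho\le N^{-1/2+o(1)}$. Now (i) follows from \eqref{eq:sqrt}.

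For (ii), let $\theta=N^{-1/5}$ and $j=p-2k$. We have $R_k(x)\ge x_1^{2k}$ and $t\le2$. Lemma~\ref{lem:skeleton}(iii) therefore gives
\[
 \bigl\langle e^{j^2/(8N)}\bigr\rangle_k
 \le e^k\sum_{j=0}^{N-2k}\binom{j+k-1}{k-1}e^{2\ell j/N-j^2/(4N)}
 \le e^k\binom{N-k}{k}N^4\le e^kN^{k+4}.
\]
By Jensen's inequality, and since $k^2\le kN$, we obtain $\langle p^2\rangle_k\le Ck\ell^2$. This proves the first bound, and Lemma~\ref{lem:skeleton}(ii) gives the second.

Finally, let $k=1$. We have $R_1(x)\ge x_1^2S(1/N)\ge cx_1^2\sqrt N$. By Lemma~\ref{lem:skeleton}(iii), each value $j\le N^{2/5}$ has total weight at most $Cx_1^2$. Hence $Q_1(p\le N^{2/5})\le CN^{-1/10}$. The third bound follows from $n_1\ge p-M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
In logarithmic coordinates, $R$ becomes $F(u)=\log R(e^u)$, and
\begin{equation}\label{eq:J}
 J_{kj}=\langle n_j\rangle_k,\qquad \sum_{j\ge2}(j-1)J_{kj}=\langle M\rangle_k .
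\end{equation}
Let $N$ be large, let $\Lambda$ be invariant, and let $D$ be the convex hull of $\log\Lambda$. By Proposition~\ref{prop:large}(i) and convexity, $D\subset\log D(N^{-1/5})$. So \eqref{eq:crit} holds on $D$ with
\begin{equation}\label{eq:h}
 h_{11}=\tfrac12N^{2/5},\qquad h_{21}=C\ell,\qquad h_{12}=h_{22}=CN^{-1/5}\log N .
\end{equation}
Then $h=O(N^{-1/10}\log^{3/2}N)<1$. For $N=4,5$ we use Proposition~\ref{prop:small} instead.

In both cases, Lemma~\ref{lem:contract}(i) shows that every invariant set is a single point. An invariant set exists by Proposition~\ref{prop:reduce}, and any two fixed points in $\Xi$ form one. Thus $R$ has a unique fixed point $x_*$ in $\Xi$. Proposition~\ref{prop:reduce} and Lemma~\ref{lem:contract}(ii) prove part (ii) of the theorem.

At $x_*$, the matrix \eqref{eq:J} is conjugate to $DR(x_*)$ by a positive diagonal matrix. Its first column is positive because of the direct refinement. Its first row is positive because a trail can go around $k-1$ triangles based at $1$, with new vertices each time, before stepping to $2$. So it is primitive. Its row sums $\langle p\rangle_k$ exceed $2$, and hence $\lambda>2$.
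\end{proof}

\section{Walks of fixed length}

In Sections~4 and~5, $d$ is as in Theorem~\ref{thm:orbit}, and constants may again depend on $d$. We first estimate the length of a boundary forest, then allow a free end, and finally prove Theorem~\ref{thm:exponents}.

\subsection{Length estimates}

By symmetry, we may regard $\Phi$ as a map with one coordinate for each isomorphism type of states. Let $\bZ_*=\lim\bZ_m$ and $J_*=D\Phi(\bZ_*)$. Every refinement of a non-matching state contains a non-matching state. Thus $J_*$ is block triangular, with diagonal blocks $DR(x_*)$ and a nonnegative matrix $J'$.

The non-matching part $\bZ'_m$ of $\bZ_m$ is positive and bounded, and $\bZ'_{m+1}\ge(1-C\kappa^m)J'\bZ'_m$. So the powers of $J'$ are bounded. It follows that $\lambda$ is a simple eigenvalue of $J_*$ and that all other eigenvalues have smaller modulus. Fix a norm on the complexified space for which $\|J_*\|=\lambda$. Since $D\Phi(\bZ_m)=J_*+O(\kappa^m)$, the iterates of $\Phi$ satisfy
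\begin{equation}\label{eq:Dphi}
 \|D\Phi^j(\bZ_m)\|\le C\lambda^j\qquad(j,m\ge0).
\end{equation}

\begin{proposition}\label{prop:length}
There is $s_0>0$ such that the following hold.
\begin{enumerate}
\item If $z\in\mathbb C$ and $|z|\lambda^m\le s_0$, then $\|\bZ_m(\bc+z)-\bZ_m\|\le C|z|\lambda^m$.
\item If $\sigma$ is a matching with $k$ edges, then $\lambda^{-m}|\Gamma|$ under $P_m^\sigma$ converges in law, with all moments, to a random variable $W_k$. The variable $W_1$ is not constant.
\item If $0\le\operatorname{Re}z\le1$ and $|\operatorname{Im}z|\le\pi$, then $\|\bZ_m(\bc+z)\|\le C\exp(-c(|z|\lambda^m)^\nu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $e_j=\|\bZ_j(\bc+z)-\bZ_j\|$. Then $e_0\le C|z|$, and $e_{j+1}\le\lambda e_j(1+C\kappa^j+Ce_j)$ as long as $e_j\le1$. Induction gives (i) if $s_0$ is small.

For (ii), let $g_m(s)=\bZ_m(\bc+s\lambda^{-m})$. These functions are uniformly bounded on $|s|\le s_0$, and $g_{m+1}(\lambda s)=\Phi(g_m(s))$. Their Taylor coefficients therefore satisfy
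\[
 g_{m+1}^{[r]}=\lambda^{-r}\bigl(D\Phi(\bZ_m)g_m^{[r]}+\Pi_r(g_m^{[0]},\dots,g_m^{[r-1]})\bigr),\qquad r\ge1,
\]
where $\Pi_r$ is a polynomial and $\Pi_1=0$. For $r=1$, this gives $g^{[1]}_{m+j}=(J_*/\lambda)^jg_m^{[1]}+O(\kappa^m)$ uniformly in $j$. The powers of $J_*/\lambda$ converge, so $g_m^{[1]}$ converges. For $r\ge2$, the linear part is eventually a uniform contraction, so convergence follows by induction on $r$. Hence $g_m$ converges near $0$, which gives convergence in law and of all moments.

The vector $-g_m^{[1]}$ is positive, and at each step its matching part is multiplied by at least $(1-C\kappa^m)DR(x_*)/\lambda$. Hence $\E W_1>0$. Suppose that $W_1$ were a constant $b>0$. The refinements given by trails with two and with three vertices have positive limiting probabilities. They would give $b=2b/\lambda=3b/\lambda$, which is impossible.

For (iii), assume $z\ne0$. We claim that there is a level $j$ with
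\begin{equation}\label{eq:drop}
 \lambda^j|z|\le C,\qquad |x_j(\bc+z)|\le(1-c)x_j .
\end{equation}
By (ii), there is $s_1\in(0,s_0)$ such that $|\E e^{-sW_1}|<1$ whenever $\operatorname{Re}s\ge0$ and $0<|s|\le s_1$. For small $z$, choose $j$ with $s_1/\lambda<\lambda^j|z|\le s_1$. Then \eqref{eq:drop} follows from compactness and the uniform convergence of $g_j$. For $z$ bounded away from $0$, take $j=1$ and use the fact that $F_1$ has strands with two and with three edges. This proves the claim.

Since $\operatorname{Re}z\ge0$, we have $|Z_j^\sigma(\bc+z)|\le Z_j^\sigma$ for all $\sigma$. The weight of a direct refinement contains the factor $x_j$. So \eqref{eq:drop} and Lemma~\ref{lem:direct} give $|Z_{j+1}^\sigma(\bc+z)|\le(1-c)Z_{j+1}^\sigma$ for all $\sigma$. Every monomial of $\Phi$ has degree at least two, and therefore
\[
 |Z_m^\sigma(\bc+z)|\le(1-c)^{2^{m-j-1}}\qquad(m>j).
\]
As $2^{m-j}=\lambda^{(m-j)\nu}\ge c(|z|\lambda^m)^\nu$, this proves (iii) for $m>j$. For $m\le j$ the bound is trivial.
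\end{proof}

Let $Z_m^\sigma[n]$ be the part of $Z_m^\sigma$ that comes from forests with exactly $n$ edges, and put
\[
 \psi_m(n)=\exp\bigl(-cn\lambda^{-m}-c(\lambda^m/n)^\nu\bigr).
\]
The constant $c$ in $\psi_m$ may be decreased from one formula to the next.

\begin{proposition}\label{prop:local}
\leavevmode
\begin{enumerate}
\item For all $\sigma$, $m$ and $n\ge1$, we have $Z_m^\sigma[n]\le C\lambda^{-m}\psi_m(n)$.
\item The variable $W_1$ has a continuous density $g$. If $\Sigma_{m,r}$ is the total length of $r$ independent single strands of $F_m$, then for each fixed $r\ge1$,
\[
 \sup_n\bigl|\lambda^m\PP(\Sigma_{m,r}=n)-g^{*r}(n\lambda^{-m})\bigr|\longrightarrow0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fourier inversion and Proposition~\ref{prop:length}(iii) give
\[
 Z_m^\sigma[n]\le\frac e{2\pi}\int_{-\pi}^\pi|Z_m^\sigma(\bc+1/n+\mathrm iu)|\,du
 \le C\lambda^{-m}e^{-c(\lambda^m/n)^\nu}.
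\]
Next, a boundary forest with $n$ edges in $F_{m+1}$ has at least $n/N$ edges in some child, and it has edges in a second child. Apply Proposition~\ref{prop:length}(i), with $z=-s_0\lambda^{-m}$, to the first child. Once the lengths in all other children are fixed, the length in the second is determined, and it contributes at most $C\lambda^{-m}$. Thus $Z_{m+1}^\sigma[n]\le C\lambda^{-m}e^{-cn\lambda^{-m}}$. The geometric mean of the two bounds gives (i).

The characteristic functions of $\lambda^{-m}\Sigma_{m,r}$ converge pointwise. On $|u|\le\pi\lambda^m$ they are bounded by $Ce^{-c|u|^\nu}$. Part (ii) follows from Fourier inversion and dominated convergence.
\end{proof}

\subsection{Marked states}

A \emph{marked forest} is defined like a boundary forest, except that one distinguished end, the \emph{tip}, may be any vertex. If the tip is a corner, the marked state consists of the boundary state and this corner. Otherwise the piece from the last corner $i$ to the tip is called the \emph{leg}. The marked state is then $(\sigma,i)$, where $\sigma$ is the possibly empty state of the strands.

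Let $\bA_m(\beta)$ be the vector of marked partition functions. By \cite[Proposition~4.4]{QW},
\begin{equation}\label{eq:marked}
 \bA_{m+1}(\beta)=\cL(\bZ_m(\beta))\bA_m(\beta),
\end{equation}
where the entries of $\cL$ are polynomials with nonnegative coefficients. For $m\ge1$, all coordinates of $\bA_m$ are positive, since strands and legs can be drawn along the sides of the simplex.

Call $(\sigma,i)$ \emph{regular} if $\sigma$ is a matching, possibly empty, which does not cover $i$. Let $a_{k,m}$ be its critical partition function when $\sigma$ has $k$ edges, and put $a_m=a_{0,m}$. As in \eqref{eq:sub}, we have $a_{k,m}\le x_{k,m}a_m$. We again use one coordinate for each isomorphism type.

\begin{proposition}\label{prop:marked}
The block of $\cL(\bZ_*)$ indexed by the regular states is irreducible, and its Perron--Frobenius eigenvalue $\alpha$ exceeds $1$. The irregular coordinates of $\bA_m$ are $O(\kappa^ma_m)$. For $m\ge1$,
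\[
 a_m\asymp\alpha^m,\qquad \|\bA_m(\bc-s_0\lambda^{-m})\|\le C\alpha^m .
\]
\end{proposition}

\begin{proof}
A leg in $F_{m+1}$ from $O$ may be a leg in $\Delta_1$, or a strand in $\Delta_1$ followed by a leg in $\Delta_2$. Thus
\begin{equation}\label{eq:grow}
 a_{m+1}\ge(1+x_m)a_m\ge(1+c)a_m .
\end{equation}
There are three kinds of irregular states. If the tip is a corner, the partition function is at most $1$. If $\sigma$ is not a matching, it is at most $Z_m^\sigma a_m\le C\kappa^ma_m$. Suppose finally that $\sigma$ covers $i$, so that the leg and a strand meet only at corner $i$. The legs which reach no other corner of the $\lceil m/2\rceil$-cell at $i$ have total weight $a_{\lceil m/2\rceil}$. By Lemma~\ref{lem:hit}, the remaining legs contribute at most $C\kappa^{m/2}a_m$. In view of \eqref{eq:grow}, all three bounds are $O(\kappa^ma_m)$.

Let $\cL_0$ be the regular block of $\cL(\bZ_*)$, and let $\mathbf a_m=(a_{k,m})_k$. By \eqref{eq:marked},
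\[
 \mathbf a_{m+1}=\cL_0\mathbf a_m+O(\kappa^ma_m).
\]
The column $k=0$ of $\cL_0$ is positive, because the strands may be refined directly and the leg placed in its corner child. The row $k=0$ is positive, because a trail may go around $k$ triangles based at $1$ and then stop. So $\cL_0$ is irreducible. For a positive left eigenvector $\mathbf v$, we have $\mathbf v\cdot\mathbf a_m\asymp a_m$ and
\[
 \mathbf v\cdot\mathbf a_{m+1}=(\alpha+O(\kappa^m))\,\mathbf v\cdot\mathbf a_m .
\]
Hence $a_m\asymp\alpha^m$, and $\alpha>1$ by \eqref{eq:grow}.

Entrywise, $\cL(\bZ_m)\ge(1-C\kappa^m)\cL(\bZ_*)$. Since $\bA_m$ is positive and $\|\bA_m\|\le C\alpha^m$, it follows that $\|\cL(\bZ_*)^j\|\le C\alpha^j$. In the norm $\sup_j\alpha^{-j}\|\cL(\bZ_*)^j\mathbf u\|$, the operator $\cL(\bZ_*)$ therefore has norm at most $\alpha$. By Proposition~\ref{prop:length}(i), for $j\le m$ the operator $\cL(\bZ_j(\bc-s_0\lambda^{-m}))$ has norm at most $\alpha(1+C\kappa^j+C\lambda^{j-m})$. Multiplying these bounds proves the last assertion.
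\end{proof}

\subsection{Walk counts and displacement}

Let $\cW_{m,n}$ be the set of $n$-step self-avoiding walks from $O$ which lie in $F_{m+1}$ but not in $F_m$. For $n>d$, these sets partition the walks counted by $c_n$. Vertices of $F_m$ are within distance $2^m$ of $O$, and all other vertices are at distance at least $2^m$.

\begin{lemma}\label{lem:reflect}
For $j\ge2$, at most a fraction $1/j$ of the walks in $\cW_{m,n}$ satisfy $|w(n)|<2^{m-j}$.
\end{lemma}

\begin{proof}
We may assume $j\le m$. Let $\mathcal E$ be the set of $w\in\cW_{m,n}$ which end in $F_{m-j}$, and fix $i$ with $m-j+2\le i\le m$. A walk $w\in\mathcal E$ leaves $F_i$. Let $O=r_0,r_1,\dots,r_b$ be the corners of $F_i$ that it visits, in order, before it first does so. Then $b\ge1$.

There is an isometry of $F_i$ which exchanges $r_l$ and $r_{b-l}$ for each $l$ and fixes the other corners. Apply it to all edges of $w$ in $F_i$, and leave the other edges unchanged. The first portion of $w$ in $F_i$ is replaced by a path through the same corners, and each later portion keeps its corners. We obtain a walk in $\cW_{m,n}$, from which $w$ is recovered by the same operation.

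The new walk ends in the $(i-2)$-cell at $r_b$, hence in $F_i$ but not in $F_{i-1}$. The $j-1$ values of $i$ thus give injective images of $\mathcal E$ which are disjoint from each other and from $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
\emph{Upper bound.} A walk in $\cW_{m,n}$ has edges in at least two children of $F_{m+1}$. Its restrictions are one marked forest and at least one boundary forest, and there are boundedly many choices for their states. Apply Proposition~\ref{prop:local}(i) to one boundary forest. Apply the exponential moment bounds of Propositions~\ref{prop:length}(i) and~\ref{prop:marked} to the other restrictions. This gives
\begin{equation}\label{eq:scale}
 \mu^{-n}\#\cW_{m,n}\le C(\alpha/\lambda)^m\psi_m(n)=Cn^{\gamma-1}(\lambda^m/n)^{\gamma-1}\psi_m(n).
\end{equation}
Summing over $m$ gives $c_n\le C\mu^nn^{\gamma-1}$.

\emph{Lower bound.} By Proposition~\ref{prop:marked}, there is $B$ such that the legs in $F_m$ with at most $B\lambda^m$ edges have total weight at least $a_m/2$. The density $g$ is positive on some interval $(t_1,t_2)\subset(0,\infty)$, so $g^{*r}$ is positive on $(rt_1,rt_2)$. Choose $U$ so large that every $u\ge U$ satisfies
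\[
 [u-B,u]\subset[rt_1+1,\,rt_2-1],\qquad r=\lfloor2u/(t_1+t_2)\rfloor\ge1 .
\]
Given a large $n$, choose $m$ with $u=n\lambda^{-m}\in[U,\lambda U)$. Then $r$ takes only boundedly many values.

The cells $F_m+i2^mq_2$, $0\le i\le r$, form a chain in $F_\infty$. Cross each of the first $r$ cells by a strand from corner $1$ to corner $2$, and add a leg in the last cell. The result is self-avoiding. By Proposition~\ref{prop:local}(ii),
\[
 \mu^{-n}c_n\ge x_m^r\,\frac{a_m}2\min_{0\le l\le B\lambda^m}\PP(\Sigma_{m,r}=n-l)\ge c(\alpha/\lambda)^m\ge cn^{\gamma-1}.
\]
For bounded $n$, use $c_n\ge1$.

\emph{Displacement.} Dividing \eqref{eq:scale} by the lower bound gives
\[
 \PP_n(\cW_{m,n})\le C(\lambda^m/n)^{\gamma-1}\psi_m(n).
\]
On $\cW_{m,n}$ we have $|w(n)|\le2^{m+1}=2\lambda^{m\nu}$. Summing over $m$ gives $\E_n|w(n)|^s\le Cn^{s\nu}$. The same estimate shows that $2^mn^{-\nu}$, where $m$ is the index with $w\in\cW_{m,n}$, is tight in $(0,\infty)$. By Lemma~\ref{lem:reflect}, so is $n^{-\nu}|w(n)|$. This implies the lower bound on the moments.
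\end{proof}

\section{The scaling limit}

By Proposition~\ref{prop:reduce}, the walk $w_m$ visits a third corner of $F_m$ with probability $O(\kappa^m)$. We may therefore assume that it is a single strand. After rescaling by $2^{-m}$, we say that an $(m-j)$-cell has \emph{depth} $j$, and we identify it with the corresponding closed cell of the gasket. The corners of depth-$j$ cells divide $X_m$ into \emph{depth-$j$ strands}. The sequence of these corners is the \emph{coarse path of depth $j$}. It determines the states of all cells of depth at most $j$.

By Theorem~\ref{thm:orbit}, the coarse paths converge jointly in law to those of a multitype branching process. In this process all states are matchings. Each cell with $k$ strands is refined independently according to the law $Q_k$ at $x_*$. The mean matrix is \eqref{eq:J}.

\begin{lemma}\label{lem:times}
With probability tending to $1$ as $j_0\to\infty$, uniformly in $m$, the following hold for all $j_0\le j\le m$. Every depth-$j$ strand of $X_m$ has duration at least $j^{-2/\nu}\lambda^{-j}$. The strands in any one depth-$j$ cell have total duration at most $j^2\lambda^{-j}$.
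\end{lemma}

\begin{proof}
Let $\mathcal E$ be a set of boundary forests in $F_{m-j}$. The expected number of depth-$j$ cells whose restriction belongs to $\mathcal E$ is the derivative of the single-strand coordinate of $\Phi^j$ at $\bZ_{m-j}$, applied to the weights of $\mathcal E$ and divided by $x_m$. By \eqref{eq:Dphi}, it is at most $C\lambda^j\sum_{\Gamma\in\mathcal E}\mu^{-|\Gamma|}$. By Proposition~\ref{prop:local}(i) and \eqref{eq:sub}, the forests which violate either condition have total weight at most $Ce^{-cj^2}$. The series $\sum_j\lambda^je^{-cj^2}$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Convergence.} On the event of Lemma~\ref{lem:times}, a time interval of length $j^{-2/\nu}\lambda^{-j}$ overlaps at most two consecutive depth-$j$ strands. During such an interval, $X_m$ moves a distance at most $2^{1-j}$. Together with Proposition~\ref{prop:length}(ii), this gives tightness.

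Take a subsequence along which $X_m$, $T_m$, all coarse paths, and the times at which their vertices are visited converge jointly in law. In the limit, the bounds of Lemma~\ref{lem:times} hold almost surely for all large $j$. During each strand, $X$ stays in the corresponding cell.

Let $\tau$ be the time at which the $i$-th vertex of a given coarse path is visited, or the final time if there is no such vertex. Condition on a deeper coarse path, of depth $j$, whose states are all matchings. Then $\tau$ is a sum of independent contributions from the nonempty depth-$j$ cells, each with variance at most $C\lambda^{-2j}$. By symmetry, the mean duration of a strand in a cell with $k$ strands tends to $\lambda^{-j}\E W_k/k$ as $m\to\infty$. Let $\tau^{(j)}$ be the sum of these limits over the strands that precede the vertex. The expected number of nonempty depth-$j$ cells is at most $C\lambda^j$. Hence, in the limit,
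\[
 \E(\tau-\tau^{(j)})^2\le C\lambda^{-j}.
\]
Thus $\tau$, and in particular $T$, is a function of the branching process which does not depend on the subsequence. These times are dense in $[0,T]$, and at each of them $X$ equals the corresponding vertex. By continuity, $(X,T)$ is determined by the branching process, and the full sequence converges.

\emph{Injectivity.} We claim that almost surely every point $z$ of the gasket has the following property for infinitely many $j$: the depth-$j$ cells containing $z$ carry at most one strand in total, or exactly two consecutive strands.

By the last inequality in \eqref{eq:crit}, the part of the mean matrix indexed by $k,j\ge2$ has spectral radius at most $h_{22}<1$. So almost surely there is no infinite chain of successive children, each with at least two strands. This proves the claim for all points which are not corners of any cell, since such a point lies in one cell of each depth.

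There are countably many other points, and each lies in at most two cells of each depth. At every sufficiently large depth, with conditional probability at least $c$, the nonempty cells at such a point $z$ are all refined directly. By the conditional Borel--Cantelli lemma, this happens infinitely often. After such a refinement, every strand in a cell containing $z$ ends at $z$. The claim follows.

For the depths given by the claim, $\{t\in[0,T]:X(t)=z\}$ lies in an interval of length at most $2j^2\lambda^{-j}$. So this set has at most one point.

\emph{Dimension.} For large $j$ there are at most $Tj^{2/\nu}\lambda^j$ strands of depth $j$, and each has diameter at most $2^{-j}$. Hence the dimension of the range is at most $\log\lambda/\log2=1/\nu$. A ball of radius $2^{-j}$ meets boundedly many depth-$j$ cells. The image of Lebesgue measure on $[0,T]$ therefore gives it mass at most $Cj^22^{-j/\nu}$. The mass distribution principle gives the lower bound.
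\end{proof}

\section{The exponents in large dimensions}

We return to the conventions of Section~3.3. The set $\{x_*\}$ is invariant, so the estimates of Section~3 apply at $x=x_*$ with $\theta=N^{-1/5}$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $j=p-2$. For $j\le10\ell$, Lemma~\ref{lem:skeleton}(i) shows that the trails in $\cT_1$ with this value of $j$ have total weight $(1+o(1))(N-2)_jx_1^{j+2}$. For $j>10\ell$, Lemma~\ref{lem:skeleton}(iii) bounds this weight by $Cx_1^2N^{-5}$. The fixed point equation therefore gives
\begin{equation}\label{eq:fix}
 x_1S(x_1)=1+o(1).
\end{equation}
By \eqref{eq:S}, $t=1+o(1)$. The Gaussian approximation \eqref{eq:gauss} now gives $\langle p\rangle_1\sim\ell$. Since $p-M\le n_1\le p$ and $\langle M\rangle_1=o(1)$, the matrix \eqref{eq:J} satisfies $J_{11}\sim\ell$.

Clearly $\lambda\ge J_{11}$. By \eqref{eq:h}, there is an absolute constant $H$ with $h_{21}\le H\ell/2$. Put $b_1=1$ and $b_k=H(k-1)$ for $k\ge2$. Then
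\[
 (Jb)_1\le J_{11}+o(1),\qquad (Jb)_k\le(\ell/2+o(1))b_k\quad(k\ge2).
\]
Hence $\lambda\le J_{11}+o(1)$, and so $\lambda\sim\ell$.

It remains to estimate $\alpha=\lim_ma_m^{1/m}$. Fix $N$ for the moment. By Propositions~\ref{prop:reduce} and~\ref{prop:marked}, up to an error $O(\kappa^ma_m)$ the quantity $a_{m+1}$ is a sum over trails from vertex $1$, whose last visit represents the leg. Keeping only simple paths gives a lower bound. Deleting the last visit and using $a_{k,m}\le x_{k,m}a_m$ gives an upper bound. Thus
\[
 (N-1)x_mS(x_m)\le\frac{a_{m+1}}{a_m}\le1+(N-1)G(\bx_m)+O(\kappa^m).
\]
Let $m\to\infty$ and then $N\to\infty$. By \eqref{eq:fix} and \eqref{eq:G}, we obtain $\alpha\sim N$. The formulas for $\nu$ and $\gamma$ follow from their definitions.
\end{proof}

\end{document}
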